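\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Problem}{Problem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\renewcommand{\Re}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Optimality of lattice coverings]{On the optimality of lattice coverings by non-symmetric convex disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Dowker and L. Fejes T\'oth, translates of a centrally symmetric convex disk cannot cover the plane more thinly than in a lattice. Bambah and Rogers conjectured that symmetry is not needed. We prove a minimax form of this statement for every convex disk: among all translative coverings, a lattice covering minimizes the largest overlap of two members, measured by area, inradius or any similar functional. In particular, the translative and the lattice simultaneous packing and covering constants of every convex disk are equal. We also verify the conjecture itself for spindle convex disks near any smooth, strictly convex, symmetric disk. Finally, we show that the underlying inequality for triangulations is false on translation surfaces, even for nearly circular disks.
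\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a convex disk $K$, that is, a compact convex set in $\Re^2$ with interior points, let $\vartheta_T(K)$ (resp. $\vartheta_L(K)$) be the least density of a covering (resp. lattice covering) of the plane by translates of $K$. Dowker's theorems \cite{Dowker} on inscribed polygons led L. Fejes T\'oth \cite{LFT50} to the equality $\vartheta_T(K)=\vartheta_L(K)$ for centrally symmetric $K$. For packings the corresponding equality holds for all convex disks \cite{Rogers}, since $K$ may be replaced by its central symmetral. Coverings admit no such reduction. The conjecture that $\vartheta_T(K)=\vartheta_L(K)$ for every $K$ is attributed to Bambah and Rogers (see \cite{BMP, SX}). It was proved for triangles by Januszewski \cite{Jan}, and for quarter-convex disks, which include all convex quadrilaterals, by Sriamorn and Xue \cite{SX}.

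Density measures the average overlap in a covering. Measuring the largest overlap instead leads to the loose coverings of L. Fejes T\'oth \cite{LFT76} and Linhart \cite{Linhart}, and to the \emph{simultaneous packing and covering constant} $\gamma_T(K)$. This is the least $\gamma$ such that, for some $X\subset\Re^2$, $X+K$ is a packing and $X+\gamma K$ is a covering. Restricting $X$ to lattices defines $\gamma_L(K)$. Zong \cite{Zong} proved that $\gamma_T(K)=\gamma_L(K)$, again for centrally symmetric $K$.

Our aim is to remove symmetry from results of this kind. The tools come from spindle convexity, in the form used by Basit and L\'angi \cite{BL} for Dowker-type theorems in normed planes.

\begin{Definition}
A \emph{size functional} is a nonnegative, continuous, translation invariant function $\varphi$ on the compact convex sets of $\Re^2$ which is nondecreasing under inclusion, concave with respect to Minkowski combinations, and zero on segments. We put $\varphi(\emptyset)=0$.
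\end{Definition}

Examples are the square root of area, the minimal width, and the inradius with respect to any convex disk. The main results of the paper are the next theorem and Theorem~\ref{thm:counter}.

\begin{Theorem}\label{thm:minimax}
Let $K$ be an arbitrary convex disk and $\varphi$ a size functional. If translates of $K$ cover the plane so that $\varphi(K'\cap K'')\le c$ for any two members $K',K''$, then some lattice covering by translates of $K$ has the same property.
\end{Theorem}

If $\varphi$ is the inradius with respect to $K$, then $\varphi(\gamma K\cap(e+\gamma K))\le\gamma-1$ holds exactly if $K$ and $e+K$ do not overlap. Applying Theorem~\ref{thm:minimax} to $\gamma K$, we obtain the following.

\begin{Corollary}
For every convex disk $K$, we have $\gamma_T(K)=\gamma_L(K)$.
\end{Corollary}

We turn to density. Following \cite{LNT, BL}, we call a convex disk \emph{$C$-convex} if it is an intersection of translates of $C$. In the plane this means that it is a Minkowski summand of $C$, or equivalently, that its surface area measure is at most that of $C$ (see \cite{Schneider}). The origin is denoted by $o$, and the Euclidean unit disk by $B^2$.

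\begin{Theorem}\label{thm:density}
Let $C$ be an $o$-symmetric, strictly convex disk with $C^2$-class boundary. There are $\lambda>1$ and $\varepsilon>0$ such that $\vartheta_T(K)=\vartheta_L(K)$ for every $(\lambda C)$-convex disk $K$ within Hausdorff distance $\varepsilon$ of $C$. If $C$ is an ellipse, any $\lambda\in(1,4/3)$ may be taken.
\end{Theorem}

To explain why a curvature condition appears here, we need one more notion.

\begin{Definition}
A triangle $T$ \emph{fits} in $K$ if $K$ contains a translate of $T$. It is \emph{admissible} for $K$ if it is inscribed in $x+rK$ for some $x\in\Re^2$ and $0<r\le1$. We set
\[
A(K)=\max\{\area(T): \hbox{both } T \hbox{ and } -T \hbox{ fit in } K\}.
\]
\end{Definition}

As we recall in Section~\ref{sec:prelim}, $\vartheta_L(K)=\area(K)/(2A(K))$, and for smooth, strictly convex $K$ a periodic covering yields a triangulation of a flat torus into admissible triangles. Thus one has to show that their mean area is at most $A(K)$. For symmetric $K$ every single triangle satisfies this bound. In general it is natural to look for an odd function $g$ such that
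\begin{equation}\label{eq:local}
\area(T)+g(e_1)+g(e_2)+g(e_3)\le A(K)
\end{equation}
for every admissible $T$ with counterclockwise side vectors $e_i$, because the added terms cancel in pairs. This is how we prove Theorem~\ref{thm:density}. Such a proof applies equally to any \emph{translation surface}, that is, a closed surface obtained from finitely many triangles by gluing sides with opposite side vectors by translations.

\begin{Theorem}\label{thm:counter}
For every $\lambda>2$ there is a smooth $(\lambda B^2)$-convex disk $K$, arbitrarily close to $B^2$, and a translation surface composed of triangles admissible for $K$ whose mean area is greater than $A(K)$. In particular, no odd function $g$ satisfies \eqref{eq:local} for this disk.
\end{Theorem}

\begin{Remark}
We do not settle the conjecture of Bambah and Rogers: the surface in Theorem~\ref{thm:counter} is not claimed to be a torus. The theorem shows that a proof by triangulations must use more than the matching of sides.
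\end{Remark}

Section~\ref{sec:prelim} contains the notation and the lemmas. Theorems~\ref{thm:minimax} and \ref{thm:density} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. We close with some problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Subsection~\ref{subsec:arcs} gives a criterion for a triangle to fit in a convex disk. Subsection~\ref{subsec:ineq} contains two inequalities needed only for Theorem~\ref{thm:density}.

\subsection{Triangles and arcs}\label{subsec:arcs}

We write $x\times y$ for the determinant and $x\cdot y$ for the scalar product. A triangle $T$ has vertices $p_1,p_2,p_3$ in counterclockwise order and sides $e_i=p_{i+1}-p_i$, with indices mod $3$. Thus $-T$ has sides $-e_i$.

\begin{Lemma}\label{lem:lattice}
For every convex disk $K$, we have $\vartheta_L(K)=\area(K)/(2A(K))$.
\end{Lemma}

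\begin{proof}
By F\'ary \cite{Fary} (see also \cite{SX}), $\area(K)/\vartheta_L(K)$ is the largest area of a centrally symmetric, possibly degenerate, hexagon in $K$. The alternate vertices of such a hexagon span two opposite triangles of half its area, and no triangle in the hexagon is larger. Conversely, the convex hull of a translate of $T$ and a translate of $-T$ is such a hexagon.
\end{proof}

In the rest of this section $K$ is smooth and strictly convex, and $o\in\inter K$. We use the standard facts on Delaunay triangulations for such disks (see \cite{CD}; triangulations were first applied to coverings by convex disks in \cite{BR}). Every triangle is inscribed in a unique positive homothet of $K$. If $X$ is locally finite and meets every translate of $K$, then the plane has an edge-to-edge triangulation with vertex set $X$ such that no circumscribed homothet has a point of $X$ in its interior. These homothets have ratio at most $1$. Hence we have the following.

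\begin{Lemma}\label{lem:Delaunay}
If $X$ is locally finite and the disks $K-x$, $x\in X$, cover the plane, then $X$ is the vertex set of a triangulation of the plane into admissible triangles. If $X$ is periodic, the triangulation can be chosen periodic.
\end{Lemma}

\begin{Definition}
Let $o\ne e\in K-K$. Among the at most two chords $[\alpha,\beta]$ of $K$ with $\beta-\alpha=e$, take the one farthest to the right, looking in the direction of $e$. The counterclockwise arc $I(e)$ of $\bd K$ from $\alpha$ to $\beta$ is the \emph{minor arc} of $e$. Let $\sigma$ be the measure $x\times dx$ on $\bd K$, of total mass $2\area(K)$, and let $f(e)=\sigma(I(e))$. For a triangle $T$ with sides in $K-K$, let $\chi_T$ be the sum of the indicator functions of the open arcs $I(e_i)$, and set
\[
S(T)=2\area(K)-f(e_1)-f(e_2)-f(e_3)=\int(1-\chi_T)\,d\sigma .
\]
\end{Definition}

The function $f$ is a relative of the arc-distance of \cite{LNT, BL}. The length of a chord in a fixed direction is a strictly concave function of its position. Consequently, $I(se)$ strictly increases with $s>0$, and $I(e)$ depends continuously on $e$ and $K$. The tangents at the ends of $I(e)$ meet on the side of this arc if $e\in\inter(K-K)$, and they are parallel otherwise. Conversely, every arc along which the tangent turns by at most $\pi$ is minor.

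The next lemma is the basic property of spindles (cf. \cite{LNT, BL}).

\begin{Lemma}\label{lem:cap}
Every translate of $K$ containing the ends of $I(e)$ contains $I(e)$. Thus, for $x,y\in I(e)$, the set $K\cap(e+K)$ lies in a translate of $K\cap(y-x+K)$.
\end{Lemma}

\begin{proof}
Let $\alpha+z,\beta+z\in K$, where $z\ne o$. The set $\{x\in\bd K: x+z\in K\}$ is an arc whose outer normals $n$ satisfy $n\cdot z<0$. Its part between $\alpha$ and $\beta$ turns by less than $\pi$, so this part is $I(e)$. Hence $(K-\alpha)\cap(K-\beta)\subseteq(K-x)\cap(K-y)$.
\end{proof}

\begin{Lemma}\label{lem:fit}
Let $T$ be a triangle with sides in $K-K$.
\begin{itemize}
\item[(a)] If $T$ is admissible, then the arcs $I(e_i)$ follow each other counterclockwise without overlap. In particular, $\chi_T\le1$ and $S(T)\ge0$.
\item[(b)] If $S(T)\ge0$, then $T$ fits in $K$.
\item[(c)] If $T$ fits in $K$ but is not inscribed in a translate of $K$, then every triangle sufficiently close to $T$, with sides in $K-K$, fits in $K$.
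\end{itemize}
\end{Lemma}

\begin{proof}
Choose $r$ so that a translate of $T/r$ is inscribed in $K$. Its vertices divide $\bd K$ into arcs $J_i\supseteq I(e_i/r)$. If $r\le1$, then $J_i\supseteq I(e_i)$, which proves (a).

For (b) we may assume that $r>1$. If all $J_i$ were minor, we would have $S(T)<S(T/r)=0$. Thus the complement of some $J_i$ is minor. By Lemma~\ref{lem:cap}, every translate of $rK$ containing $p_i$ and $p_{i+1}$ contains $T$. Some translate of $K$ contains these two points, and it is an intersection of translates of $rK$.

Statement (c) is clear if $T$ can be moved into $\inter K$. Otherwise, two vertices of a translate of $T$ in $K$ are boundary points with opposite normals, and the third is an interior point. The first two span the unique longest chord in its direction. Any nearby vector of $K-K$ is realized by a nearby chord, and then the third vertex stays in $\inter K$.
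\end{proof}

\subsection{Two inequalities for arcs}\label{subsec:ineq}

Our first inequality shows that $f$ is convex, with an explicit remainder.

\begin{Lemma}\label{lem:linear}
Let $T^*$, with sides $e_i^*$, be inscribed in $K$, and assume that the tangents at its vertices bound a triangle $\Delta\supset K$. Let $y_i$ be the vertex of $\Delta$ beyond $e_i^*$. Then $\sum y_i\times e_i^*=2\area(\Delta)$, and every $T$ with sides in $K-K$ satisfies
\[
S(T)=2\area(\Delta)-\sum_i y_i\times e_i-B(T),\qquad
B(T)=\sum_i\int_{I(e_i)\triangle I(e_i^*)}|(x-y_i)\times dx|.
\]
\end{Lemma}

\begin{proof}
The first equality is the area formula for $\Delta$, regarded as a hexagon. For any $e$, we have $f(e)-y_i\times e=\int_{I(e)}(x-y_i)\times dx$. The integrand is nonpositive on $I(e_i^*)$, the arc visible from $y_i$, and nonnegative elsewhere. Now subtract the formula for $e_i^*$ from that for $e_i$, and use $S(T^*)=0$.
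\end{proof}

The next proof starts with an exchange of vertices, in the spirit of Dowker \cite{Dowker}. Note that for symmetric $C$, $A(C)$ is the largest area of a triangle in $C$.

\begin{Lemma}\label{lem:Dowker}
Let $C$ be $o$-symmetric, smooth and strictly convex. Let $T$ be admissible for $C$, and let $U=\bigcup I(e_i)$. Then
\[
\area(T)+\tfrac14\,\sigma\bigl(U\setminus(-U)\bigr)\le A(C),
\]
with equality only if $\area(T)=A(C)$.
\end{Lemma}

\begin{proof}
Let $I(e_i)$ run from $\alpha_i=p_i+c_i$ to $\beta_i=p_{i+1}+c_i$. Let $\Gamma_i$ be the gap from $\beta_{i-1}$ to $\alpha_i$, and $\Gamma=\bigcup\Gamma_i$. By symmetry, $\sigma(U\setminus(-U))=\sigma(\Gamma)-\sigma(\Gamma\cap(-\Gamma))$.

The arcs $\Gamma_i-p_i$ run from $c_{i-1}$ to $c_i$ and bound a convex set $D$, possibly a point. The arcs $I(e_i)-c_i$ bound a convex set $M\supset T$. Comparing support points, we see that $C=D+M$. Let $b$ be the area of the triangle $c_1c_2c_3$. Since
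\[
\sigma(\Gamma)=\sum p_i\times(c_i-c_{i-1})+2\area(D),
\]
expanding the areas of the inscribed triangles $\alpha_1\alpha_2\alpha_3$ and $\beta_1\beta_2\beta_3$ gives
\begin{equation}\label{eq:exchange}
\begin{aligned}
4A(C)&\ge\sum\alpha_i\times\alpha_{i+1}+\sum\beta_i\times\beta_{i+1}\\
&=4\area(T)+\sigma(\Gamma)+4b-2\area(D).
\end{aligned}
\end{equation}
Let $h$ denote support functions, $n$ the outer unit normal, and $V$ mixed area. As $\sum_i\int_{\Gamma_i}n\cdot c_{i+1}\,ds=\sum c_{i+1}\times(c_i-c_{i-1})=-4b$, Minkowski's inequality yields
\begin{equation}\label{eq:Mink}
2\area(D)\le2V(D,-D)=4b+Y,\qquad Y=\sum_i\int_{\Gamma_i}\bigl(h_D(-n)+n\cdot c_{i+1}\bigr)\,ds.
\end{equation}
It remains to show that $Y\le\sigma(\Gamma\cap(-\Gamma))$.

Let $x\in\Gamma_i$. Since $C=D+M$, both $x+e_i$ and $x-e_{i-1}$ lie in $C$. The chords through $-x$ parallel to $e_i$ and $e_{i-1}$ are therefore at least as long as these vectors, and so $-x$ is interior to neither $I(e_i)$ nor $I(e_{i-1})$. Also $-x\notin\Gamma_i$, as otherwise $x\pm e_i\in C$. If $-x\in I(e_{i+1})$, then $h_D(-n)=-n\cdot c_{i+1}$, and the integrand vanishes. The remaining points form pairs $x\in\Gamma_i$, $-x\in\Gamma_{i+1}$. With $n$ the normal at $x$, such a pair contributes
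\[
h_D(n)+h_D(-n)-n\cdot(c_{i+2}-c_{i+1})\le h_C(n)+h_C(-n).
\]
Here we used that $c_{i+2}-c_{i+1}$ is the chord of $\Gamma_{i+2}$, which lies on the counterclockwise arc from $-x$ to $x$. Since $d\sigma=h_C(n)\,ds$, the inequality follows.

In the case of equality, $D$ is a point or, by \eqref{eq:Mink}, a centrally symmetric disk. In both cases $\Gamma=-\Gamma$ up to a null set, and so $\area(T)=A(C)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:minimax} and \ref{thm:density}}\label{sec:proofs}

\subsection{The proof of Theorem~\ref{thm:minimax}}

Set $F(e)=\varphi(K\cap(e+K))$. This function is even, concave on $K-K$, and zero outside $\inter(K-K)$; in particular, it is nonincreasing along rays from $o$. Since $\varphi$ vanishes on segments, $F(e)$ is jointly continuous in $K$ and $e$.

Let the covering be $\{K-x:x\in X\}$. We may assume that $c<\varphi(K)$, so the distances in $X$ are bounded away from zero. We may also assume that $K$ is smooth and strictly convex, with $o\in\inter K$. Indeed, approximate $K$ from outside by such disks. They satisfy the hypothesis with constants tending to $c$. The resulting lattices are uniformly separated and have bounded covering radii, and any limit of them has the required properties.

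\begin{Claim}\label{cl:good}
There is an admissible triangle $T$ such that $-T$ fits in $K$ and $F\le c$ on the sides of $T$.
\end{Claim}

\begin{proof}
Consider the triangles given by Lemma~\ref{lem:Delaunay} that lie in $RB^2$. Their number is of order $R^2$, and apart from $O(R)$ exceptions their sides form opposite pairs. Hence, by Lemma~\ref{lem:fit}(a),
\[
\sum S(-T)=\sum S(T)+O(R)\ge-O(R).
\]
Thus the supremum of $S(-T)$ over the triangulation is nonnegative. Passing to a limit of translates, we find an admissible $T$ with $S(-T)\ge0$ and $F\le c$ on its sides. The limit is nondegenerate, because its vertices are distinct points of a strictly convex curve. Now apply Lemma~\ref{lem:fit}(b).
\end{proof}

Let $\mathcal T$ be the family of the triangles $T$ such that $T$ fits in both $K$ and $-K$, is inscribed in a translate of at least one of them, and has $F\le c$ on its sides. Dilate the triangle of Claim~\ref{cl:good} as long as it remains admissible and its negative fits. By Lemma~\ref{lem:fit}(c), we arrive at an element of $\mathcal T$. By compactness, $\mathcal T$ has an element of maximal area. Write it as $T=\conv\{o,u,v\}$, where
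\[
F(u-v)\le F(u)\le F(v)\le c.
\]

\begin{Claim}\label{cl:reduced}
We have $F(u+v)\le F(u)$.
\end{Claim}

\begin{proof}
Suppose the contrary. Then $u\pm v\in K-K$. Hence $u\in\inter(K-K)$, and concavity gives $F(u-v)<F(u)\le c$. Choose $n$ such that $F(e)\le F(u)-n\cdot(e-u)$ on $K-K$. Then $n\cdot v<0$.

Let $\mathcal L$ consist of the one or two translates of $K$ and $-K$ in which $T$ is inscribed. Let $L\in\mathcal L$, and let $I$ be the minor arc of $L$ with ends $o$ and $u$. By Lemma~\ref{lem:cap}, every $x\in I$ satisfies $F(x)\ge F(u)$ and $F(u-x)\ge F(u)$. Therefore
\[
0\le n\cdot x\le n\cdot u\qquad\hbox{for all } x\in I.
\]
It follows that $n\cdot u>0$ and $v\notin I$. It also follows that the tangent vector $w$ of $\bd L$ at $u$ pointing away from $I$ satisfies $n\cdot w\ge0$. Write $w=w_1u+w_2v$. Then $w_2>0$, and $n\cdot w\ge0$ forces $w_1>0$. So moving $u$ slightly along $\bd L$ away from $I$ increases the area of $T$. The arc $I$ grows and stays minor, so by Lemma~\ref{lem:cap} this motion does not increase $F(u)$.

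Now rotate the ray from $o$ through $u$ slightly towards $v$, and let $u'$ be its last point in $\bigcap\mathcal L$. The triangle $T'=\conv\{o,u',v\}$ lies in every member of $\mathcal L$ and is inscribed in one of them. By Lemma~\ref{lem:fit}(c), it fits in both $K$ and $-K$. We have seen that $F(u')\le c$ and $\area(T')>\area(T)$, and $F(u'-v)<c$ holds by continuity. This contradicts the choice of $T$.
\end{proof}

Let $\Lambda$ be the lattice generated by $u$ and $v$. By concavity and Claim~\ref{cl:reduced}, we have $F(u+sv)\le F(u)$ and $F(v+su)\le F(v)$ for $|s|\ge1$. Every nonzero vector of $\Lambda$ is an integer multiple of $u$, of $v$, or of one of these vectors. Hence $F\le c$ on $\Lambda\setminus\{o\}$.

Finally, we check that $\Lambda+K$ is a covering. The plane is tiled by the lattice translates of $T$ and $-T$. Let $W$ be one of these triangles. As $W$ fits in $-K$, the three disks $p+K$, where $p$ is a vertex of $W$, have a common point. So their union is star-shaped. By the proof of Lemma~\ref{lem:lattice}, we may translate $K$ so that it contains an $o$-symmetric hexagon in which $T$ fits. Then $K$ contains $\pm e/2$ for every side $e$ of $T$. Thus the union contains $\bd W$, and hence it contains $W$. \qed

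\subsection{The proof of Theorem~\ref{thm:density}}

Call a triangle of area $A(C)$ in $C$ \emph{maximal}. The tangent at each of its vertices is parallel to the opposite side, so the three tangents bound a triangle of area $4A(C)$. In particular, $\area(C)<4A(C)$. Two maximal triangles with a common vertex coincide. Indeed, their opposite sides are parallel, and the area is a strictly log-concave function of the height.

We first choose $\lambda$. Regard triangles, up to translation, as elements of the space of triples $D=(d_1,d_2,d_3)$ of vectors with sum $o$. On this space, area is the quadratic form $Q(D)=\frac12d_1\times d_2$. Let $T_0$ be maximal, and apply a linear map making it equilateral with circumradius $1$. Let $\tau_i$ and $\kappa_i$ be the unit tangent and the curvature of $\bd C$ at its $i$th vertex. Since $\sum\tau_i=o$, we can write uniquely
\[
d_i=(x_{i+1}+s)\tau_{i+1}-(x_i-s)\tau_i .
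\]
In these coordinates we have the first of the following formulas, and we define $H$ by the second:
\[
Q(D)=\frac{\sqrt3}{4}\Bigl(\sum_{i<j}x_ix_j+s^2\Bigr),\qquad H(D)=\frac{\sqrt3}{4}\sum_i\kappa_i(x_i^2+s^2).
\]
The second variation of the area of $T_0$ gives $\sum_{i<j}x_ix_j\le\sum\kappa_ix_i^2$. Hence $\kappa_i>0$ and $\sum\kappa_i\ge3$, and so $Q<H$ whenever $s\ne0$. Suppose that $s=x_1=0$ and $Q=H$. Then $(0,x_2,x_3)$ is in the kernel of the semidefinite form $H-Q$. This gives $x_2+x_3=0$, and thus $D=0$. By compactness, there are $\lambda_1>\lambda>1$ such that for every maximal $T_0$,
\begin{equation}\label{eq:cone}
Q(D)\le H(D)/\lambda_1\qquad\hbox{whenever } |x_i|\le|s| \hbox{ for some } i.
\end{equation}
For an ellipse $\kappa_i=1$, and $\lambda_1=4/3$ works, since
\[
2x_1^2+\tfrac34(x_2^2+x_3^2)-\sum_{i<j}x_ix_j=\tfrac12(x_2-x_3)^2+(x_1-\tfrac12x_2)^2+(x_1-\tfrac12x_3)^2 .
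\]

From now on $K$ is $(\lambda C)$-convex and close to $C$. Both densities are continuous, so replacing $K$ by $(1-\mu)K+\mu C$ with $\mu\to0$, we may assume that $K$ is smooth.

Let $r(T)$ be the least $r$ for which $T$ fits in $rK$. Suppose that $T$ is close to a maximal triangle $T_0$. The translate of $T/r(T)$ in $K$ is then close to $T_0$. It is inscribed in $K$, since otherwise it could be moved into $\inter K$. The tangents at its vertices are close to those at $T_0$, so its three arcs are minor. Hence, for such $T$ and almost everywhere,
\begin{equation}\label{eq:sign}
\chi_T\le1 \hbox{ if } r(T)\le1,\qquad \chi_T\ge1 \hbox{ if } r(T)\ge1,
\end{equation}
and $S(T)$ has the sign of $1-r(T)$.

\begin{Claim}\label{cl:two}
There is an $\eta>0$ with the following property. Let $K$ be within $\eta$ of $C$, and let $T,T'$ fit in $K$ and be within $\eta$ of maximal triangles. If $S(-T)>0>S(-T')$, and some point $q$ has $\chi_{-T}(q)=0$ and $\chi_{-T'}(q)\ge2$, then
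\[
\frac{\area(T')-A(K)}{-S(-T')}\le\frac{A(K)-\area(T)}{S(-T)} .
\]
\end{Claim}

\begin{proof}
Take a convergent sequence of counterexamples with $\eta\to0$. The limit of $q$ is a vertex of the limits of both $-T$ and $-T'$. So, after relabelling, $T$ and $T'$ tend to the same maximal triangle $T_0$, which we normalize as above.

Let $D=T-T'$. Up to errors $o(|D|)$, the numbers $x_i-s$ and $x_i+s$ are the signed displacements of the start of $I(-e_i)$ and of the end of $I(-e_{i-1})$ as $T'$ changes to $T$. Near $q$ an overlap becomes a gap, so for one index $i$ these displacements have opposite signs. Thus \eqref{eq:cone} gives
\begin{equation}\label{eq:QH}
Q(D)\le(1/\lambda_1+o(1))H(D).
\end{equation}

Let $W$ equal $T$ with probability $p$ and $T'$ with probability $1-p$, where $\mathbb E\,S(-W)=0$. The asserted inequality says that $\mathbb E\area(W)\le A(K)$. Put $\rho=\max\{r(\mathbb EW),r(-\mathbb EW)\}$ and $T^*=\mathbb EW/\rho$. Then $\area(T^*)\le A(K)$, and for some sign $\epsilon$ a translate of $\epsilon T^*$ is inscribed in $K$. For either sign we have $\mathbb E\,S(\epsilon W)\ge0$. Applying Lemma~\ref{lem:linear} to $\epsilon T^*$, we obtain
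\begin{equation}\label{eq:gain}
2\area(\Delta)(1-\rho)\ge\mathbb E\,B(\epsilon W).
\end{equation}

The integrals defining $B(\epsilon W)$ extend over six short arcs, each starting at a vertex of $\epsilon T^*$. Consider a point at arc length $\ell$ from the $i$th vertex, where the tangent has turned by $\psi$. The relevant vertex of $\Delta$ is at distance $\sqrt3+o(1)$, so the integrand is at least $(\sqrt3-o(1))\psi\,d\ell$. Since $K$ is $(\lambda C)$-convex, $\psi\ge(\kappa_i/\lambda-o(1))\ell$. The lengths of the six arcs are the numbers $|x_i\pm s|$ belonging to $W-T^*$, up to errors $o(|W-T^*|)$. Hence $B(\epsilon W)\ge(4/\lambda-o(1))H(W-T^*)$.

Furthermore, $\mathbb EH(W-T^*)\ge p(1-p)H(D)$, $\rho\to1$, and $\area(T^*)/\area(\Delta)\to1/4$. Thus \eqref{eq:QH} and \eqref{eq:gain} yield
\[
\begin{aligned}
\mathbb E\area(W)&=\rho^2\area(T^*)+p(1-p)Q(D)\\
&\le\area(T^*)-p(1-p)\bigl(1/\lambda-1/\lambda_1-o(1)\bigr)H(D)\le A(K)
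\end{aligned}
\]
for late terms of the sequence, a contradiction.
\end{proof}

Call a triangle \emph{large} if it fits in $K$ and its area exceeds $A(K)$. As $K\to C$, large triangles approach maximal ones. If $T'$ is large, then $r=r(-T')>1$, and so $S(-T')<0$. For $q\in\bd K$, let
\[
t(q)=\sup\left\{\frac{\area(T')-A(K)}{-S(-T')} : T' \hbox{ is large and } \chi_{-T'}(q)\ge2\right\},
\]
where $\sup\emptyset=0$. This function is lower semicontinuous. We have $\area(T')/r^2\le A(K)$, and Lemma~\ref{lem:linear}, applied to $-T'/r$, gives $-S(-T')\ge2\area(\Delta)(r-1)$. Consequently,
\begin{equation}\label{eq:t}
0\le t\le\tfrac14+o(1)\qquad\hbox{uniformly as } K\to C.
\end{equation}

\begin{Claim}\label{cl:local}
If $K$ is sufficiently close to $C$, then every admissible $T$ satisfies
\[
\area(T)+\int(\chi_T-\chi_{-T})\,t\,d\sigma\le A(K).
\]
\end{Claim}

\begin{proof}
First let $T$ be within $\eta$ of a maximal triangle. By Lemma~\ref{lem:fit}(a), we may replace $\chi_T$ by $1$. If $S(-T)\le0$, then $\chi_{-T}\ge1$ by \eqref{eq:sign}. The inequality is then trivial unless $T$ is large, and for large $T$ it follows from the definition of $t$. If $S(-T)>0$, then $\area(T)\le A(K)$ and $\chi_{-T}\le1$. By Claim~\ref{cl:two}, $t\le(A(K)-\area(T))/S(-T)$ wherever $\chi_{-T}=0$, and the inequality follows again.

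If the claim fails, there are thus counterexamples with $K\to C$ whose triangles converge to a possibly degenerate $T$ with $\area(T)<A(C)$. Let $U\subseteq\bd C$ be the union of the minor arcs of the nonzero sides of $T$. By \eqref{eq:t} and the continuity of the arcs,
\[
\area(T)+\tfrac14\,\sigma(U\setminus(-U))\ge A(C).
\]
If $\area(T)=0$, this is impossible, as $\sigma(U\setminus(-U))\le\area(C)<4A(C)$. Otherwise $T$ is admissible for $C$, and we contradict Lemma~\ref{lem:Dowker}.
\end{proof}

Claim~\ref{cl:local} is \eqref{eq:local} with $g(e)=\int_{I(e)}t\,d\sigma-\int_{I(-e)}t\,d\sigma$. Consider a periodic covering with $N$ disks per period. By Lemma~\ref{lem:Delaunay}, its torus is divided into $2N$ admissible triangles. Summing \eqref{eq:local}, we see that the area of the torus is at most $2NA(K)$. By Lemma~\ref{lem:lattice}, the density is at least $\vartheta_L(K)$. Repeating optimal coverings of large squares shows that $\vartheta_T(K)$ is the infimum of the densities of periodic coverings, which completes the proof. \qed

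\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

The proof has three steps.
\begin{itemize}
\item We construct a function of three variables with four maximum points, any two consecutive ones having a common coordinate.
\item We use it to define a perturbation $K$ of $B^2$ of size $\delta^2$, and estimate $A(K)$.
\item We show that finitely many of the inequalities \eqref{eq:local} are inconsistent.
\end{itemize}
Throughout, $A_0=3\sqrt3/4$, and asymptotic notation refers to $\delta\to0$.

\medskip
\noindent\textbf{Step 1.}
Fix $\mu\in(0,1/\pi)$ with $2/(1+\pi\mu)-1>2/\lambda$. Let $v(m)=\mu\sin\pi m$ on $[-1,7]$, and $v=0$ elsewhere. Let $(\varrho_1,\varrho_2,\varrho_3)$ be $(\frac12,\frac12,0)$ on $(0,2)$, $(0,\frac12,\frac12)$ on $(2,4)$, $(\frac12,0,\frac12)$ on $(4,6)$, and $(\frac13,\frac13,\frac13)$ elsewhere. Set
\[
\xi_i(m)=\int_0^m\varrho_i\,(1-v'),\qquad h_i(x)=\max_m\Bigl(mx-\int_0^m\xi_i\Bigr)-\frac{x^2}{2},
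\]
\[
P(x_1,x_2,x_3)=\sum_{i<j}x_ix_j-\sum_ih_i(x_i).
\]
Each $h_i$ is piecewise smooth, $h_i''\ge2/(1+\pi\mu)-1$, and the jumps of $h_i'$ are positive. Outside $[-1,7]$ we have $\xi_i(m)=m/3$. Hence $x^2-h_i(x)$ is constant for large positive $x$, and also for large negative $x$.

Since $\sum\xi_i(m)=m-v(m)$, the choice $m=x_1+x_2+x_3$ gives
\[
P(x)\le-\int_0^mv\le0 .
\]
The first inequality is an equality exactly if $x_i=\xi_i(m)$ for all $i$. The middle term vanishes only for $m=0,2,4,6$, and it equals $-2\mu/\pi$ outside $[-1,7]$. Thus $P$ vanishes exactly at
\[
x^{(0)}=(0,0,0),\quad x^{(1)}=(1,1,0),\quad x^{(2)}=(1,2,1),\quad x^{(3)}=(2,2,2).
\]
As $P(x)+\frac12\sum_{i<j}(x_i-x_j)^2$ is bounded, $P$ is bounded away from zero outside any neighborhood of these points.

Choose smooth, compactly supported functions $\phi_i$ as follows. Near $0,1,2$, the function $\phi_1$ has the constant values $1,-1,-3$, and $\phi_3$ has the constant values $0,2,2$; also $\phi_2=0$. Then $\Phi(x)=\sum\phi_i(x_i)$ equals $(-1)^k$ near $x^{(k)}$. Fix $0<c<2\mu/\pi$ so small that
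\begin{equation}\label{eq:P}
P-c|\Phi|\le-c\quad\hbox{everywhere, and}\quad\inf\,(h_i''-c|\phi_i''|)>2/\lambda .
\end{equation}

\medskip
\noindent\textbf{Step 2.}
Let $L$ be a large constant. Let $K$ have radial function $1+\delta^2\omega$, where for $|x|\le L$,
\[
\begin{aligned}
\omega(2\pi i/3+\delta x)&=\tfrac12\bigl(x^2-h_i(x)+c\phi_i(x)\bigr),\\
\omega(2\pi i/3+\pi+\delta x)&=\tfrac12\bigl(x^2-h_i(x)-c\phi_i(x)\bigr).
\end{aligned}
\]
On the six remaining arcs we interpolate between the end values, using the same smooth step function on each. On these arcs $\omega'$ and $\omega''$ are bounded, and $2\sum_i\omega(\theta+2\pi i/3)=-2\mu/\pi$. The curvature of $\bd K$ is $\frac12(h_i''\mp c\phi_i'')+o(1)$ on the short arcs and $1+o(1)$ elsewhere, and its corners are convex. By \eqref{eq:P}, $K$ is $(\lambda'B^2)$-convex for some $\lambda'<\lambda$.

\begin{Claim}\label{cl:A}
We have $A(K)\le A_0-\frac{\sqrt3}{4}c\delta^2+o(\delta^2)$.
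\end{Claim}

\begin{proof}
Let $T$ and $z-T$ lie in $K$, with $\area(T)=A(K)=A_0+O(\delta^2)$. The vertices of both triangles are within $O(\delta^2)$ of the unit circle, and their polar angles are equally spaced up to $O(\delta)$. It follows that $z=O(\delta^2)$. The constants here depend only on $\sup|\omega|$, and not on $L$. If $2\pi i/3+\delta x_i$ are the polar angles of the vertices of $T$, then
\[
\area(T)\le A_0+\frac{\sqrt3}{4}\delta^2\Bigl(2\sum_i\omega(2\pi i/3+\delta x_i)-\frac12\sum_{i<j}(x_i-x_j)^2+o(1)\Bigr).
\]
Since $\omega$ has Lipschitz constant $O(1/\delta)$, the triangle $z-T$ gives the same estimate with all angles increased by $\pi$. Suppose that all $|x_i|\le L$, possibly after relabelling the vertices or interchanging the two triangles. Then the two brackets are $P\pm c\Phi+o(1)$, and \eqref{eq:P} applies. Otherwise, as $L$ is large, $\omega'$ is bounded near all three angles, and the bracket is at most $-2\mu/\pi+o(1)$.
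\end{proof}

\medskip
\noindent\textbf{Step 3.}
Let $u_i$ be the unit vector with polar angle $2\pi i/3$, and $\tau_i$ its rotation by $\pi/2$. For $y\in\Re^3$ and $s\in\Re$, let $T(y,s)$ be the triangle with vertices
\[
p_i=\Bigl(1-\frac{s}{2\sqrt3}\Bigr)u_i+\Bigl(y_i+\frac s2\Bigr)\tau_i .
\]
Its sides are $e_i=u_{i+1}-u_i+y_{i+1}\tau_{i+1}-(y_i+s)\tau_i$. We only use $|y_i|\le3\delta$ and $s=O(\delta^{3/2})$, and in this range
\begin{equation}\label{eq:area}
\area(T(y,s))=A_0-\frac34s+\frac{\sqrt3}{4}\sum_{i<j}y_iy_j+o(\delta^2).
\end{equation}
Suppose that an odd function $g$ satisfies \eqref{eq:local} for those of the triangles $\pm T(y,s)$ that fit in $K$. The sum $\sum g(e_i)$ has the form
\[
G(y,s)=\sum_iG_i(y_i+s,y_{i+1}).
\]

Let $s_0=M\delta^2$, where $M$ is a large constant. For $s\ge s_0$, both $T(y,s)$ and $-T(y,s)$ lie in $K$. Hence
\begin{equation}\label{eq:slack}
|G(y,s)|\le\tfrac34s+O(\delta^2)\qquad\hbox{for } s\ge s_0 .
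\end{equation}
Put $\zeta=2c\delta^2/\sqrt3$, $N=\lfloor\delta^{-1/2}\rfloor$ and $\eta=N\zeta$. For $j=0,1,2$, define
\[
Z_i(j)=G_i(\delta j+s_0+\eta,0)-G_i(\delta j+s_0,0).
\]
A mixed second difference of $G(y,s_0)$ in $y_i$ and $y_{i+1}$ involves only $G_i$. So \eqref{eq:slack} shows that for $|b|\le3\delta$,
\begin{equation}\label{eq:Z}
G_i(\delta j+s_0+\eta,b)-G_i(\delta j+s_0,b)=Z_i(j)+O(\delta^2).
\end{equation}
Apply \eqref{eq:slack} with $y_i=\delta j_i$, for $s=s_0+\eta$ and for $s=s_0$. We obtain $|\sum Z_i(j_i)|\le(\frac34+o(1))\eta$ for all $j_1,j_2,j_3\in\{0,1,2\}$. Thus the numbers $R_i=\max Z_i-\min Z_i$ satisfy
\begin{equation}\label{eq:upper}
R_1+R_2+R_3\le\bigl(\tfrac32+o(1)\bigr)\eta .
\end{equation}

Next, let $x=x^{(k)}$, $y=\delta x+O(\eta)$ and $s=O(\delta^2)$. The vertex $p_i$ has polar angle $2\pi i/3+\delta x_i+o(\delta)$ and norm $1-s/(2\sqrt3)+\delta^2x_i^2/2+o(\delta^2)$. Up to errors $o(\delta^2)$, a translation of length $O(\delta^2)$ changes the three norms by any prescribed amounts of this order with sum zero. Therefore $T(y,s_+)$ and $-T(y,s_-)$ fit in $K$ for suitable numbers
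\[
s_\pm=\frac{\delta^2}{\sqrt3}\Bigl(\sum_ih_i(x_i)\mp(-1)^kc\Bigr)+o(\delta^2).
\]
We may choose these independently of $y$, and with $s_--s_+=(-1)^k\zeta$. By \eqref{eq:area} and $P(x)=0$, the two areas add up to $2A_0+o(\delta^2)$. Add the two inequalities \eqref{eq:local} and use Claim~\ref{cl:A}. With $s=\min\{s_+,s_-\}$, this gives
\[
(-1)^k\bigl(G(y,s+\zeta)-G(y,s)\bigr)\ge\bigl(\tfrac34-o(1)\bigr)\zeta .
\]
Average this over the $N^3$ points $y_i=\delta x_i+s_0-s+n_i\zeta$, where $0\le n_i<N$. The terms containing $G_i$ telescope in $n_i$, and \eqref{eq:Z} yields
\[
(-1)^k\sum_iZ_i\bigl(x_i^{(k)}\bigr)\ge\bigl(\tfrac34-o(1)\bigr)\eta\qquad(k=0,1,2,3).
\]
Consecutive points $x^{(k)}$ differ only in the coordinates $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$, respectively. Hence each of $R_1+R_2$, $R_2+R_3$ and $R_1+R_3$ is at least $(\frac32-o(1))\eta$. So $R_1+R_2+R_3\ge(\frac94-o(1))\eta$, which contradicts \eqref{eq:upper} for small $\delta$.

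Fix such a $\delta$. We have used only finitely many inequalities \eqref{eq:local}. They are linear in the values of $g$, with integer coefficients. By the Farkas Lemma, the triangles involved can be given nonnegative integer multiplicities such that every vector $e$ occurs as a side as often as $-e$, and the mean area is greater than $A(K)$. Gluing opposite sides in pairs produces a union of translation surfaces, and in one of them the mean area is still greater than $A(K)$.

Finally, replace $K$ by the smooth disk $K+\nu B^2$, where $\nu>0$ is so small that this strict inequality and $(\lambda B^2)$-convexity persist. All our triangles are close to maximal triangles of $B^2$. As in the argument preceding \eqref{eq:sign}, each is inscribed in the smallest homothet of the disk that contains it. Thus they are admissible. \qed

\section{Open questions}\label{sec:open}

For $C=B^2$, Theorems~\ref{thm:density} and \ref{thm:counter} leave a gap between $4/3$ and $2$.

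\begin{Problem}
Let $\lambda<2$. Does \eqref{eq:local} have an odd solution for every smooth $(\lambda B^2)$-convex disk sufficiently close to $B^2$?
\end{Problem}

Our construction gives no control over the genus of the surface.

\begin{Problem}
Find the least genus of a translation surface composed of triangles admissible for some smooth, strictly convex disk $K$, with mean area greater than $A(K)$. If this genus is at least $2$, then the conjecture of Bambah and Rogers is true.
\end{Problem}

\end{document}
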